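\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\ii}{\mathbf{i}}

\title{Exponential Bounds for Almost Restricted\\ $3$-Arithmetic Progressions in $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a subset of $\F_p^n$ be exponentially small if it has no progression $x,x+a,x+2a$ with $a\in\{0,1,2\}^n\setminus\{0\}$? The best published bound on the density of such a set is $(\log\log\log n)^{-c}$. We prove an exponential bound when a few coordinates of $a$ are exempt: every set of density $\alpha\geq 2e^{-cn}$ contains a progression whose difference equals $1$ in $99\%$ of the coordinates, and lies in $\{0,1,2\}$ in all but $O(\log(2/\alpha))$ of them. The all-ones vector can be replaced by any prescribed vector, and in this generality the number of exempt coordinates is optimal. More generally, for every pattern in the multidimensional Szemer\'edi theorem over $\F_p^n$, prescribing the difference in this way increases the required dimension by only a constant factor.
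\end{abstract}

\section{Introduction}

The finite field analogue of Roth's theorem~\cite{Roth} asks how large a set $A\subseteq\F_p^n$ can be if it contains no progression $x,x+a,x+2a$ with $a\neq0$. Fourier analysis shows that its density is $O(1/n)$~\cite{Mes}. Building on work of Croot, Lev and Pach~\cite{CLP}, Ellenberg and Gijswijt~\cite{EG} showed that the density is in fact exponentially small. Their proof says very little about \emph{which} differences $a$ occur in a large set.

The restricted progression problem asks for this information. Given a small set $S\subseteq\F_p$ containing $0$, one looks for a progression whose difference is a non-zero vector in $S^n$. The case $S=\{0,1\}$ was raised by H\k{a}z{\l}a, Holenstein and Mossel~\cite{HHM} and by Green~\cite{Green}. The density Hales--Jewett theorem~\cite{Pol} implies that dense sets contain such progressions. Bhangale, Khot and Minzer~\cite{BKM} proved that density $(\log\log\log n)^{-c}$ suffices for $S=\{0,1,2\}$, and together with Liu they extended this to $S=\{0,1\}$~\cite{BKLM}. See~\cite{BKLM2,Costa} for counting versions and~\cite{Min} for a survey.

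It is pointed out in~\cite[Remark 1.2]{BKM} that the truth may be exponential, and that known density increment arguments come nowhere near such a bound. The polynomial method does give exponential bounds when $|S|>(p+1)/2$, as Conlon, Fox and Pham showed~\cite{CFP}. This condition never holds for $\{0,1\}$, and it holds for $\{0,1,2\}$ only when $p=3$, where there is no restriction.

In this paper we show that, at exponentially small densities, the difference can be steered to any location we like, apart from a small set of coordinates.

\subsection{Main Results}

\begin{thm}\label{thm:main}
For every odd prime $p$ there is $C_0$ such that the following holds for all $\eps\in(0,1)$, with $C=(2/\eps)^{C_0}$. Let $A\subseteq\F_p^n$ have density $\alpha$, and suppose that $n\geq C\log(2/\alpha)$. Then for every $v\in\F_p^n$ there are $x$ and $a\neq0$ such that $x,x+a,x+2a\in A$ and
\begin{enumerate}
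\item $a_i=v_i$ for all but at most $\eps n$ coordinates $i$;
\item $a_i-v_i\in\{-1,0,1\}$ for all but at most $C\log(2/\alpha)$ coordinates $i$.
\end{enumerate}
\end{thm}

Take $v=(1,\ldots,1)$. The first item gives an exponential bound for differences that are $\{0,1\}$-valued, indeed equal to $1$, on $99\%$ of the coordinates. By the second item, the number of coordinates at which the difference leaves $\{0,1,2\}$ is bounded independently of $n$.

\begin{remark}\label{rem:main}
We comment on what the theorem does and does not give.
\begin{enumerate}
\item We do not remove the exempt coordinates. Thus the exponential bound for exactly restricted progressions remains open, and Theorem~\ref{thm:main} gives no new bound for that problem. However, for $v=(1,\ldots,1)$ and $\eps=1/2$, replacing the bound in the second item by $o(\log(1/\alpha))$ would already settle the case $S=\{0,1,2\}$. Indeed, suppose that $A$ has no restricted progression and $n\geq C\log(2/\alpha)$, and apply the improved statement to $A^N\subseteq\F_p^{Nn}$. The difference is non-zero on at least $N/2$ of the $N$ blocks, and each such block has a coordinate outside $\{0,1,2\}$. This is a contradiction for large $N$.

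\item For general $v$, the second item is optimal up to the constant. For $p\geq5$, take $v=(2,\ldots,2)$ and $A=\{x: x_1=\cdots=x_k=0\}$.

\item The three values in the second item cannot be reduced to two, and $C$ must be at least of order $\eps^{-2}$. To see this, let $\zeta=e^{2\pi\ii/p}$ and $t(x)=\sum_i\zeta^{x_i}$. Fix a small $\eta=\eta(p)>0$, let $2\sqrt n/\eta\leq T\leq n/2$, and put $A=\{x:|t(x)-T|\leq\eta T\}$. Tilting the distribution of each coordinate by the factor $1+2(T/n)\cos(2\pi x_i/p)$ shows that $A$ has density $\exp(-O(T^2/n))$. Write $Q(X)=(X-\zeta)(X-\zeta^2)=\sum_jc_jX^j$. For any progression in $A$, the quantity
\[
\sum_i\zeta^{x_i}Q(\zeta^{a_i})=\sum_{j=0}^2c_j\,t(x+ja)
\]
has absolute value at least $(|Q(1)|-4\eta)T$. Hence $a$ has $\Omega(T)$ coordinates outside $\{1,2\}$.
\end{enumerate}
\end{remark}

The proof uses the Ellenberg--Gijswijt theorem as a black box, and it applies to every pattern. Let $P=\{P_1,\ldots,P_r\}\subseteq\F_p^d$ be a set of $r\geq2$ points. For $a\in\F_p^n$, write $P_ja=(P_{j,1}a,\ldots,P_{j,d}a)\in(\F_p^n)^d$. A \emph{copy of $P$ with difference $a$} is a set of the form $\{x+P_1a,\ldots,x+P_ra\}$.

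\begin{thm}\label{thm:patterns}
For every prime $p$ and every such $P$ there is $C_0$ such that the following holds for all $\eps\in(0,1)$, with $C=(2/\eps)^{C_0}$. Suppose that every subset of $(\F_p^m)^d$ of density at least $\alpha/2$ contains a copy of $P$ with non-zero difference. Let $n\geq Cm$ and let $A\subseteq(\F_p^n)^d$ have density $\alpha$. Then for every $v\in\F_p^n$, the set $A$ contains a copy of $P$ with a difference $a\neq0$ such that
\begin{enumerate}
\item $a_i=v_i$ for all but at most $\eps n$ coordinates $i$;
\item $a_i-v_i\in\{-1,0,\ldots,r-2\}$ for all but at most $Cm$ coordinates $i$.
\end{enumerate}
\end{thm}

Thus any bound for an unrestricted pattern carries over with the same shape. For example, for fixed $\eps$ and large $n$, density $\exp(-n^c)$ suffices for corners by~\cite{JLLOS}, and density $n^{-c}$ suffices for $4$-term progressions when $p\geq 5$ by~\cite{GT}. There is also a version in which the binary digits of an integer play the role of coordinates.

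\begin{thm}\label{thm:digits}
For all $r\geq3$ and $\eps\in(0,1)$ there is $c>0$ such that the following holds for $n\geq1/c$. Suppose that $A\subseteq\Z/2^n\Z$ contains $x,x+a,\ldots,x+(r-1)a$ for at least an $e^{-cn}$ fraction of the pairs $(x,a)$. Then for every $v\in\Z/2^n\Z$ there is such a pair in which $a\neq0$, and the binary expansions of $a$ and $v$ differ in at most $\eps n$ places.
\end{thm}

For $r=3$, the theorem of Kelley and Meka~\cite{KM} shows that the hypothesis holds for every set of density at least $\exp(-c'n^{1/12})$. For larger $r$ it can be supplied, through Varnavides' averaging~\cite{Var}, by any quantitative form of Szemer\'edi's theorem, such as the one in~\cite{OAI}.

\subsection{Our Techniques}

We describe the proof of Theorem~\ref{thm:main} for $v=(1,\ldots,1)$. It uses neither a density increment nor an inverse theorem. For a distribution $w$ on $\F_p$, consider the count
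\[
\Lambda(w)=\sum_{a\in\F_p^n}\ \prod_{i=1}^nw(a_i)\cdot\E_x\big[1_A(x)1_A(x+a)1_A(x+2a)\big].
\]
When $w$ is uniform, \cite{EG} implies that $\Lambda(w)\geq(\alpha/2)^{O(1)}$. We want information at a distribution $\nu$ that is supported on $\{0,1,2\}$ and has most of its mass on $1$. The two product measures are exponentially close to being singular, so they cannot be compared directly.

\paragraph{Complex distributions.}
We view $\Lambda$ as a polynomial and allow $w$ to be complex, subject to $\sum_tw(t)=1$. The trivial bound on $|\Lambda(w)|$ is then exponential in $n$. We show that $|\Lambda(w)|\leq1$ on a convex set $\W$ that does not depend on $n$ or $A$, and that has the uniform distribution in its interior. The proof is a weighted Cauchy--Schwarz induction on small cubes. It has to be lossless, since any loss per coordinate would be raised to the $n$th power.

\paragraph{Crossing the boundary.}
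The distribution $\nu$ lies on the boundary of the simplex of distributions. However, the same induction tolerates a small \emph{negative} weight at one vertex of the cube, and this puts $\nu$ in the interior of $\W$. This is where three values are needed.

\paragraph{Analytic continuation.}
On the complex line through $\nu$ and the uniform distribution, $\Lambda$ is now bounded by $1$ in a fixed domain, and it is at least $(\alpha/2)^{O(1)}$ at one point of that domain. Such a function can vanish at $\nu$ to order at most $O(\log(2/\alpha))$. On the other hand, its $j$th Taylor coefficient at $\nu$ involves only differences with at most $j$ coordinates outside $\{0,1,2\}$. A quantitative form of this comparison gives both items of the theorem.

\paragraph{Related ideas.}
For two-point patterns, the first item of Theorem~\ref{thm:patterns} is a form of concentration of measure. Hamming balls in tori were used as sets of double recurrence by Griesmer~\cite{Gri}. Repeated Cauchy--Schwarz for cylinder intersections goes back to Babai, Nisan and Szegedy~\cite{BNS}. It was applied to phases like ours by Viola and Wigderson~\cite{VW}, and to the cube with a distinguished vertex in work on multiparty disjointness~\cite{She,RY}. A tensorized Cauchy--Schwarz argument is also central in the work of Braverman and Minzer on XOR games~\cite{BM}. Extrapolating an acceptance probability as a polynomial in one parameter is due to Razborov~\cite{Raz}, and our use of complex analysis is in the spirit of Borwein and Erd\'elyi~\cite{BE}.

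\section{Preliminaries}

Throughout, $G$ is a finite Abelian group with at least two elements, and $\mu_S$ is the uniform distribution on a set $S\subseteq G$. We identify distributions on $G$ with vectors in $\C^G$. The \emph{mass} of a complex function $u$ on a finite set, written $\mass(u)$, is the sum of its values, and $\|u\|_1$ is the sum of their absolute values. For $F\colon G^n\to\C$ and $w\in\C^G$ we put
\[
\Lambda_F(w)=\sum_{a\in G^n}F(a)\prod_{i=1}^nw(a_i).
\]

\subsection{Cylinder Products and Tame Functions}

\begin{definition}
A function $\Phi(\omega_1,\ldots,\omega_r)$ of $r$ vectors $\omega_j\in\{0,1\}^n$ is a \emph{cylinder product} if $\Phi=\Phi_1\cdots\Phi_r$, where each $\Phi_j$ is complex valued, satisfies $|\Phi_j|\leq1$, and does not depend on $\omega_j$.
\end{definition}

For $\omega\in\{0,1\}^n$ and $h\in G^n$, we write $\omega h\in G^n$ for the coordinatewise product.

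\begin{definition}
A function $F\colon G^n\to\C$ is \emph{$r$-tame} if for all $s,h_1,\ldots,h_r\in G^n$, the function
\[
(\omega_1,\ldots,\omega_r)\mapsto F(s+\omega_1h_1+\cdots+\omega_rh_r)
\]
is a convex combination of cylinder products.
\end{definition}

Translates of an $r$-tame function are clearly $r$-tame. The main example is the number of copies of a pattern, viewed as a function of the difference.

\begin{claim}\label{claim:tame}
For $P=\{P_1,\ldots,P_r\}\subseteq\F_p^d$ and $A\subseteq(\F_p^n)^d$, the function $F(a)=\E_x\prod_{j=1}^r1_A(x+P_ja)$ is $r$-tame.
\end{claim}
\begin{proof}
Replacing $x$ by $x-\sum_lP_l(\omega_lh_l)$ gives
\[
F\Big(s+\sum_l\omega_lh_l\Big)=\E_x\prod_{j=1}^r1_A\Big(x+P_js+\sum_l(P_j-P_l)(\omega_lh_l)\Big).
\]
For each fixed $x$, the $j$th factor does not depend on $\omega_j$.
\end{proof}

\subsection{Results That We Use}

Besides Hoeffding's inequality and Cauchy's estimate for Taylor coefficients, we need the following two results.

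\begin{thm}[\cite{EG}]\label{thm:EG}
For every odd prime $p$ there is $c_p>0$ such that every subset of $\F_p^m$ with no progression $x,x+a,x+2a$, $a\neq0$, has density at most $3e^{-c_pm}$.
\end{thm}

\begin{fact}[Hadamard's three circles theorem, special case]\label{fact:circles}
Let $g$ be a polynomial with $|g|\leq1$ on the disc $|z-s|\leq R$. Then
\[
\max_{|z-s|\leq R/2}|g(z)|\leq\Big(\max_{|z-s|\leq R/8}|g(z)|\Big)^{1/3}.
\]
\end{fact}

\section{Analytic Continuation Tools}

In this section we construct the convex set $\W$, locate points in its interior, and show how a lower bound propagates through it.

\subsection{A Lossless Cauchy--Schwarz Inequality}

\begin{definition}
We define \emph{admissible} weights $u\colon\{0,1\}^r\to\C$ by induction on $r$. For $r=1$, the weight is admissible if its mass is a non-negative real number. For $r\geq2$, put $m(y)=u(0,y)+u(1,y)$ for $y\in\{0,1\}^{r-1}$. Then $u$ is admissible if
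\begin{enumerate}
\item for each $y$, either $m(y)$ is a positive real number, or $u(0,y)=u(1,y)=0$; and
\item for all $b,b'\in\{0,1\}$, the weight
\[
u^{bb'}(y)=\frac{u(b,y)\overline{u(b',y)}}{m(y)}
\]
on $\{0,1\}^{r-1}$ is admissible, where $0/0=0$.
\end{enumerate}
\end{definition}

The mass of an admissible weight is a non-negative real number, and positive multiples of admissible weights are admissible. For $r\geq2$, since $m$ is real and non-negative,
\begin{equation}\label{eq:mass}
\sum_{b,b'}\mass(u^{bb'})=\sum_y\frac{|m(y)|^2}{m(y)}=\mass(u).
\end{equation}

The next lemma says that admissible weights behave like positive measures when tested against cylinder products.

\begin{lemma}\label{lem:CS}
Let $u_1,\ldots,u_n$ be admissible weights on $\{0,1\}^r$, and let $\Phi$ be a cylinder product. Then
\[
\Big|\sum_{\omega_1,\ldots,\omega_r\in\{0,1\}^n}\Phi(\omega_1,\ldots,\omega_r)\prod_{i=1}^nu_i(\omega_{1,i},\ldots,\omega_{r,i})\Big|\leq\prod_{i=1}^n\mass(u_i).
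\]
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=1$, the function $\Phi$ is a constant of absolute value at most $1$, and the claim is immediate.

Let $r\geq2$. Write $b=\omega_1$ and $y=(\omega_2,\ldots,\omega_r)$, and let $y_i\in\{0,1\}^{r-1}$ consist of the $i$th coordinates of these vectors. Put $m(y)=\prod_im_i(y_i)$, where $m_i$ is the marginal of $u_i$ from the definition. The sum in the statement is $\sum_y\Phi_1(y)T(y)$, where
\[
T(y)=\sum_b\ \prod_{i=1}^nu_i(b_i,y_i)\prod_{j=2}^r\Phi_j(b,y).
\]
We have $T(y)=0$ whenever $m(y)=0$. By Cauchy--Schwarz,
\[
\Big|\sum_y\Phi_1(y)T(y)\Big|^2\leq\Big(\sum_ym(y)\Big)\Big(\sum_y\frac{|T(y)|^2}{m(y)}\Big).
\]
The first factor is $\prod_i\mass(u_i)$. The second factor equals
\[
\sum_{b,b'\in\{0,1\}^n}\ \sum_y\ \prod_{i=1}^nu_i^{b_ib_i'}(y_i)\prod_{j=2}^r\Phi_j(b,y)\overline{\Phi_j(b',y)}.
\]
For fixed $b,b'$, the last product is a cylinder product in $\omega_2,\ldots,\omega_r$. By the induction hypothesis and~\eqref{eq:mass}, the second factor is at most
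\[
\sum_{b,b'}\ \prod_{i=1}^n\mass\big(u_i^{b_ib_i'}\big)=\prod_{i=1}^n\mass(u_i).\qedhere
\]
\end{proof}

We need three families of admissible weights. For $\omega\in\{0,1\}^r$, let $|\omega|$ be its number of ones, and let $\mathbf 1$ denote the all-ones vertex.

\begin{lemma}\label{lem:examples}
The following weights on $\{0,1\}^r$ are admissible.
\begin{enumerate}
\item Every non-negative real weight.
\item The weight $u(\omega)=\exp(\ii\theta(-1)^{|\omega|})$, for real $\theta$ with $|\theta|\leq\pi/2^r$.
\item A weight with prescribed positive values at all vertices other than $\mathbf 1$, and with $u(\mathbf 1)=-\eta$, provided that $\eta\geq0$ is small enough in terms of the prescribed values.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r=1$ all three weights have non-negative real mass. Let $r\geq2$ and use induction. In the first case all the weights $u^{bb'}$ are non-negative. In the other two cases we check below that $m$ is positive. Then $u^{00}$ and $u^{11}$ are non-negative, and only $u^{01}$ and $u^{10}$ need attention.

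In the second case $m(y)=2\cos\theta>0$, and
\[
u^{01}(y)=\overline{u^{10}(y)}=\frac{\exp(2\ii\theta(-1)^{|y|})}{2\cos\theta}.
\]
These are positive multiples of weights of the same form with angles $\pm2\theta$, and $|2\theta|\leq\pi/2^{r-1}$.

In the third case $m$ is positive as soon as $\eta<u(0,\mathbf 1)$. At the vertices other than $\mathbf 1$, the weight $u^{01}=u^{10}$ has positive values that do not depend on $\eta$. Its value at $\mathbf 1$ is $-\eta\,u(0,\mathbf 1)/(u(0,\mathbf 1)-\eta)$, which is non-positive and tends to $0$ with $\eta$. So the induction hypothesis applies for all small $\eta$.
\end{proof}

\subsection{A Convex Set of Complex Distributions}

Fix $r\geq2$, and let $H=\{w\in\C^G:\mass(w)=1\}$. Interiors are taken relative to the affine space $H$.

\begin{definition}
Given an admissible weight $u$ on $\{0,1\}^r$ of mass $1$ and elements $s,h_1,\ldots,h_r\in G$, the associated \emph{cube measure} is the image of $u$ under the map $\omega\mapsto s+\sum_j\omega_jh_j$. That is,
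\[
w(t)=\sum_{\omega:\ s+\sum_j\omega_jh_j=t}u(\omega).
\]
We let $\W\subseteq H$ be the convex hull of all cube measures.
\end{definition}

Taking $h_1=\cdots=h_r=0$ shows that $\W$ contains all point masses, and hence all probability distributions on $G$.

\begin{lemma}\label{lem:bounded}
If $F\colon G^n\to\C$ is $r$-tame and $w\in\W$, then $|\Lambda_F(w)|\leq1$.
\end{lemma}
\begin{proof}
Expand each of the $n$ copies of $w$ as a convex combination of cube measures. It then suffices to bound $\sum_aF(a)\prod_iw_i(a_i)$, where $w_i$ is the cube measure given by a weight $u_i$ and elements $s_i,h_{1,i},\ldots,h_{r,i}$. This sum equals
\[
\sum_{\omega_1,\ldots,\omega_r\in\{0,1\}^n}F\Big(s+\sum_j\omega_jh_j\Big)\prod_{i=1}^nu_i(\omega_{1,i},\ldots,\omega_{r,i}).
\]
By tameness and Lemma~\ref{lem:CS}, its absolute value is at most $1$.
\end{proof}

\begin{lemma}\label{lem:uniform}
The uniform distribution $\mu_G$ is an interior point of $\W$.
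\end{lemma}
\begin{proof}
For $c\in\C$ consider the weight $u_c(\omega)=2^{-r}(1+c(-1)^{|\omega|})$, which has mass $1$. Let $\theta=\pi/2^r$. For $c=\pm1$ the weight is non-negative. For $c=\pm\ii\tan\theta$ it is a positive multiple of $\exp(\pm\ii\theta(-1)^{|\omega|})$. By Lemma~\ref{lem:examples} these four weights are admissible. So whenever $|c|$ is small, $u_c$ is a convex combination of admissible weights of mass $1$.

Let $\sigma\in\C^G$ have mass $0$ and be small. Choose $s,h_1,\ldots,h_r\in G$ uniformly and independently, and put $c(s)=2^r|G|\sigma(s)$. The image of $u_{c(s)}$ under $\omega\mapsto s+\sum_j\omega_jh_j$ lies in $\W$, and hence so does its expectation.

We compute this expectation vertex by vertex. For $\omega\neq0$, the point $s+\sum_j\omega_jh_j$ is uniform and independent of $s$, and $\E c(s)=0$. So this vertex contributes $2^{-r}\mu_G$. The vertex $\omega=0$ contributes $2^{-r}\mu_G+\sigma$. Therefore $\mu_G+\sigma\in\W$.
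\end{proof}

The negative weights now let us move past the boundary of the simplex.

\begin{lemma}\label{lem:face}
Let $G=\F_p$ and $S=\{-1,0,\ldots,r-2\}$. Then $\mu_S$ is an interior point of $\W$.
\end{lemma}
\begin{proof}
If $r\geq p$ this is Lemma~\ref{lem:uniform}, so let $r<p$. Suppose that $\mu_S$ is a boundary point. The convex set $\W$ then has a supporting hyperplane at $\mu_S$. That is, there is a non-constant real affine function $\ell\colon H\to\mathbb R$ with $\ell(\mu_S)=0$ and $\ell\geq0$ on $\W$. Such a function is positive at interior points, so $\ell(\mu_G)>0$ by Lemma~\ref{lem:uniform}.

Let $\psi(t)$ be the value of $\ell$ at the point mass at $t$. Then $\ell(w)=\sum_t\psi(t)w(t)$ for every real $w\in H$. As $\W$ contains the point masses, $\psi\geq0$. Since $\ell(\mu_S)=0$, it follows that $\psi$ vanishes on $S$.

Suppose that $\psi$ vanishes on $t,t+1,\ldots,t+r-1$. By Lemma~\ref{lem:examples} there is a real admissible weight $u$ of mass $1$ with $u(\mathbf 1)<0$. Let $w$ be its image under $\omega\mapsto t+|\omega|$, which is a cube measure. Then
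\[
0\leq\ell(w)=u(\mathbf 1)\,\psi(t+r),
\]
and so $\psi(t+r)=0$. Starting from $S$ and repeating this step, we find that $\psi$ vanishes on all of $\F_p$. This contradicts $\ell(\mu_G)>0$.
\end{proof}

\subsection{Propagating a Lower Bound}

\begin{lemma}\label{lem:propagate}
For every $\rho\in(0,1]$ there is $C_1\geq0$ such that the following holds. Let $g$ be a polynomial such that $|g(z)|\leq1$ whenever $|z-s|\leq\rho s$ for some $s\in(0,1]$, and suppose that $|g(1)|\geq e^{-K}$. Then for every $s\in(0,1]$ there is $z_0\in\C$ with
\[
|z_0|\leq2s\qquad\text{and}\qquad|g(z_0)|\geq\exp\big(-K(2/s)^{C_1}\big).
\]
\end{lemma}
\begin{proof}
Let $M(s)$ be the maximum of $|g|$ on the disc $|z-s|\leq\rho s/8$. If $s\leq s'\leq(1+\rho/8)s$, then the disc $|z-s'|\leq\rho s'/8$ is contained in the disc $|z-s|\leq\rho s/2$. So Fact~\ref{fact:circles} gives $M(s')\leq M(s)^{1/3}$. We can go from $s$ to $1$ in $j=\lceil\log(1/s)/\log(1+\rho/8)\rceil$ such steps, and hence
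\[
e^{-K}\leq M(1)\leq M(s)^{3^{-j}}.
\]
As $3^j\leq(2/s)^{C_1}$ for a suitable $C_1=C_1(\rho)$, a point at which $M(s)$ is attained has the required properties.
\end{proof}

\section{Proof of Main Results}

All three theorems follow from one statement about the support of a non-negative tame function.

\subsection{The Support of a Tame Function}

\begin{thm}\label{thm:tame}
Let $r\geq2$. Suppose that either $S=G$, or $G=\F_p$ and $S=\{-1,0,\ldots,r-2\}$. There is $C_0=C_0(G,r)$ such that the following holds for all $\eps\in(0,1)$, with $C=(2/\eps)^{C_0}$. Let $F\colon G^n\to[0,1]$ be $r$-tame with $\E F\geq e^{-K}$, where $K\geq1$ and $n\geq CK$. Then for every $v\in G^n$ there is $a\neq0$ such that $F(a)>0$ and
\begin{enumerate}
\item $a_i=v_i$ for all but at most $\eps n$ coordinates $i$;
\item $a_i-v_i\in S$ for all but at most $CK$ coordinates $i$.
\end{enumerate}
\end{thm}
\begin{proof}
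Let $F_v(y)=F(v+y)$, which is $r$-tame and has the same mean as $F$. By Lemmas~\ref{lem:uniform} and~\ref{lem:face} there is $\rho=\rho(G,r)\in(0,1]$ such that
\begin{equation}\label{eq:balls}
\mu_G+\tau\in\W\quad\text{and}\quad\mu_S+\tau\in\W\qquad\text{whenever }\mass(\tau)=0\text{ and }\|\tau\|_1\leq2\rho.
\end{equation}
Let $\delta_0$ be the point mass at $0$, and set
\[
\eta=\eps/4,\qquad\nu=(1-\eta)\delta_0+\eta\mu_S,\qquad\sigma=\mu_G-\nu,\qquad g(z)=\Lambda_{F_v}(\nu+z\sigma).
\]
The distribution $\nu$ is supported on $S$, the vector $\sigma$ has mass $0$ and $\|\sigma\|_1\leq2$, and $g$ is a polynomial with $g(1)=\E F\geq e^{-K}$.

\paragraph{The polynomial is large somewhere near $0$.}
For $s\in(0,1]$ we have the two identities
\[
\nu+z\sigma=(1-s)\nu+s\Big(\mu_G+\frac{z-s}{s}\,\sigma\Big),\qquad
\nu+z\sigma=(1-\eta)\delta_0+\eta\Big(\mu_S+\frac z\eta\,\sigma\Big).
\]
By~\eqref{eq:balls}, the convexity of $\W$ and Lemma~\ref{lem:bounded}, the first identity shows that $|g|\leq1$ on each disc $|z-s|\leq\rho s$. The second shows that $|g|\leq1$ on the disc $|z|\leq\rho\eta$. Lemma~\ref{lem:propagate} with $s=\rho\eta/4$ now gives a point $z_0$ with
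\begin{equation}\label{eq:z0}
|z_0|\leq\rho\eta/2,\qquad|g(z_0)|\geq e^{-K'},\qquad\text{where }K'=K\Big(\frac{32}{\rho\eps}\Big)^{C_1}\geq1.
\end{equation}
Put $D=\lceil3K'\rceil$. We choose $C_0$ large enough that $CK\geq10^4\eps^{-4}D$, which is possible with $C_0$ depending only on $G$ and $r$. Then $D\leq CK$, and $\lambda=n/D$ is at least $10^4\eps^{-4}$.

\paragraph{Fixing a few coordinates.}
For $B\subseteq[n]$ and $b\in G^B$, let
\[
e(B,b)=\E_{y\sim\nu^{[n]\setminus B}}F_v(b,y)\geq0.
\]
Expanding the product in the definition of $g$ gives
\begin{equation}\label{eq:taylor}
g(z)=\sum_{B\subseteq[n]}z^{|B|}\sum_{b\in G^B}e(B,b)\prod_{i\in B}\sigma(b_i).
\end{equation}
By Cauchy's estimate on the disc $|z|\leq\rho\eta$, the coefficient of $z^j$ in $g$ has absolute value at most $(\rho\eta)^{-j}$. Hence the terms of degree greater than $D$ contribute at most $2^{-D}\leq e^{-K'}/2$ to $g(z_0)$.

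By~\eqref{eq:z0}, the terms of~\eqref{eq:taylor} with $|B|\leq D$ therefore contribute at least $e^{-K'}/2$ in absolute value. There are at most $(e\lambda)^D$ such sets $B$. As $|z_0|\,\|\sigma\|_1\leq1$, each of them contributes at most $\max_be(B,b)$. So there are $B$ with $|B|\leq D$ and $b\in G^B$ such that
\begin{equation}\label{eq:large}
e(B,b)\geq\frac{e^{-K'}}{2(e\lambda)^D}\geq(e^2\lambda)^{-D}\geq\exp\big(-2n/\sqrt\lambda\big)\geq\exp(-\eps^2n/50).
\end{equation}
Here we used that $K'+\log2\leq D$ and $2+\log\lambda\leq2\sqrt\lambda$.

\paragraph{Choosing the other coordinates.}
Sample $y\sim\nu^{[n]\setminus B}$. The expected number of non-zero coordinates of $y$ is at most $\eps n/4$. By Hoeffding's inequality, this number exceeds $\eps n/2$ with probability at most $\exp(-\eps^2n/8)$.

Since $|S|\geq2$, every atom of $\nu$ has mass at most $1-\eps/8$. Also $|B|\leq n/2$. So the probability that $v+(b,y)=0$ is at most $\exp(-\eps n/16)$.

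As $\eps^2n\geq10^4$, these two events together have probability less than $\exp(-\eps^2n/50)$. Since $F\leq1$, it follows from~\eqref{eq:large} that there is $y\in S^{[n]\setminus B}$ for which neither event occurs and $F_v(b,y)>0$. Let $a=v+(b,y)$. Then $a\neq0$ and $F(a)>0$. The vector $a-v$ has at most $D+\eps n/2\leq\eps n$ non-zero coordinates, and at most $D\leq CK$ of its coordinates lie outside $S$.
\end{proof}

\subsection{Patterns in $\F_p^n$}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Let $F$ be the function from Claim~\ref{claim:tame}. We bound its mean by the averaging argument of Varnavides~\cite{Var}. Choose $x\in(\F_p^n)^d$ and a linear map $L\colon\F_p^m\to\F_p^n$ uniformly and independently, and let
\[
A'=\{y\in(\F_p^m)^d:\ x+Ly\in A\},
\]
where $L$ acts on each of the $d$ components. The expected density of $A'$ is $\alpha$. So with probability at least $\alpha/2$ its density is at least $\alpha/2$, and in that case it contains a copy $\{y+P_jb\}_j$ with $b\neq0$.

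For fixed $y$ and $b\neq0$, the pair $(x+Ly,Lb)$ is uniformly distributed, so $A'$ contains this particular copy with probability $\E F$. The union bound gives $\E F\geq(\alpha/2)p^{-(d+1)m}$. A single point contains no copy of $P$ with non-zero difference, so the hypothesis forces $\alpha/2>p^{-dm}$. Thus
\[
\E F\geq p^{-(2d+1)m}.
\]
Now apply Theorem~\ref{thm:tame} with $K=(2d+1)m\log p$ and $S=\{-1,0,\ldots,r-2\}$. Since $2/\eps\geq2$, the constant factor in $K$ can be absorbed by increasing $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d=1$ and $P=\{0,1,2\}$. By Theorem~\ref{thm:EG}, the hypothesis of Theorem~\ref{thm:patterns} holds with $m=O_p(\log(2/\alpha))$. The result follows after increasing $C_0$.
\end{proof}

\subsection{Prescribing the Digits of the Difference}

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
We take $c$ small, so that $n$ is large in terms of $r$ and $\eps$. By changing at most $\eps n/2$ digits of $v$, we may assume that $v$ has more than $\eps n/4$ non-zero digits. It then suffices to find a progression whose difference disagrees with $v$ in at most $\eps n/4$ digits, because such a difference is automatically non-zero. Set
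\[
\eps'=\eps/12,\qquad\ell=\lceil\log_2r\rceil,\qquad L=\lceil\ell/\eps'\rceil,\qquad G=\Z/2^L\Z,\qquad n'=\lfloor n/L\rfloor.
\]

For $x_1,\ldots,x_r\in\Z/2^n\Z$, define
\[
\Phi(x_1,\ldots,x_r)=\prod_{j=1}^r1_A\Big(\sum_{l=1}^r(j-l)x_l\Big).
\]
The arguments of $1_A$ form a progression with difference $x_1+\cdots+x_r$, and the $j$th of them does not depend on $x_j$. For uniform $x_1,\ldots,x_r$ this progression is uniformly distributed, so $\E\Phi\geq e^{-cn}$.

Fix the top $n-Ln'$ digits of each $x_l$ in such a way that the mean of $\Phi$ does not decrease. Cut the remaining digits of $x_l$ into blocks of length $L$, and regard them as a vector $y_l\in G^{n'}$. Let
\[
F(b)=\E\big[\Phi\ \big|\ y_1+\cdots+y_r=b\big],
\]
where the sum is taken in $G^{n'}$, without carries between blocks. The value $F(s+\sum_j\omega_jh_j)$ is the average of $\Phi(y_1+\omega_1h_1,\ldots,y_r+\omega_rh_r)$ over the tuples with $\sum_jy_j=s$. Hence $F$ is $r$-tame, and $\E F\geq e^{-cn}$.

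Let $v'\in G^{n'}$ consist of the blocks of $v$, with the lowest $\ell$ digits of each block replaced by zeros. For small $c$ we may apply Theorem~\ref{thm:tame} with $S=G$, $K=cn$ and parameter $\eps'$. It gives $x_1,\ldots,x_r$ such that $\Phi(x_1,\ldots,x_r)=1$ and $y_1+\cdots+y_r$ agrees with $v'$ in all but $\eps'n'$ blocks.

Let $a=x_1+\cdots+x_r$ in $\Z/2^n\Z$. When $r$ numbers are added, the carry into any block is at most $r-1<2^\ell$. So in each block where the carry-free sum agrees with $v'$, the digits of $a$ and $v$ agree except possibly in the lowest $\ell$ places. In total, $a$ and $v$ disagree in at most
\[
\eps'n'L+\ell n'+L\leq3\eps'n=\eps n/4
\]
digits, as required.
\end{proof}

\end{document}
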